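# A Uniform Magnetic Field Does Not Reveal the Shape of a Cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two noncongruent bounded contractible domains in $\mathbf R^3$ whose magnetic Laplacians, in a uniform vertical field, have the same Dirichlet spectrum and the same Neumann spectrum at every field strength. Each domain is a box divided by three thin baffles, with one square window in each baffle. The construction applies to every constant magnetic field in every odd dimension $n\ge3$. It combines reflections in parallel mirrors with a quarter turn about the direction of the field.

## 1. Kac's question in a magnetic field

Let $\Omega\subset\mathbf R^n$ be a bounded domain, that is, a bounded connected open set. A *constant magnetic field* is a 2-form $B$ with constant coefficients. It has a linear vector potential $A$, and the *magnetic Laplacian* at field strength $b\in\mathbf R$ is
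$$H_b=(-i\nabla-bA)^2 .$$
Its *Dirichlet* and *Neumann* realizations are defined by the quadratic form $\int_\Omega|(\nabla-ibA)u|^2$ on $H^1_0(\Omega)$ and $H^1(\Omega)$, respectively. The Dirichlet eigenvalues are the energy levels of a charged particle confined to $\Omega$.

Kac [10] asked whether the eigenvalues of $H_0$ determine $\Omega$ up to congruence. They do not [8]. An observer who can switch on a field has much more information, however, since each eigenvalue becomes a function of $b$. Do these functions determine the domain?

We show that in three dimensions they do not. Start with the box $(-3,3)^2\times(0,4)$ and delete its horizontal sections at heights $1,2,3$, except for the open windows listed in Table 1. Call the resulting domains $\Omega_+$ and $\Omega_-$.

| Height | Window of $\Omega_+$ | Window of $\Omega_-$ |
|---|---|---|
| 3 | $(1,2)\times(0,1)$ | $(1,2)\times(0,1)$ |
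| 2 | $(-1,0)\times(1,2)$ | $(0,1)\times(-2,-1)$ |
| 1 | $(1,2)\times(0,1)$ | $(1,2)\times(0,1)$ |

*Table 1*

**Theorem.** *The domains $\Omega_+$ and $\Omega_-$ are contractible and are not congruent. For $B=dx_1\wedge dx_2$ and every $b\in\mathbf R$, the operator $H_b$ has the same Dirichlet eigenvalues on the two domains, and the same Neumann eigenvalues, counted with multiplicity. For each boundary condition, one unitary operator, independent of $b$, realizes the equivalence.*

The proof also gives:

1. such a pair in $\mathbf R^n$, $n\ge3$, for every constant field with nonzero kernel, and hence for every constant field when $n$ is odd;
2. the same conclusion after adding any bounded electric potential that depends only on the distance from the vertical axis;
3. equality of the Dirichlet spectra of the Pauli operators on $\Omega_\pm$, for every $b$.

Sunada [13] gave a general construction of isospectral manifolds, and Buser [4] and Bérard [3] developed the transplantation of eigenfunctions. Gordon, Webb and Wolpert [8] obtained plane domains by reflecting a tile in three of its sides, and further pairs appear in [5]. Such pairs remain isospectral for operators whose coefficients are reflected along with the tile [1, 2]. On closed manifolds, isospectral magnetic Laplacians were constructed by Gordon, Kirwin, Schueth and Webb [7]. In the other direction, a magnetic field can make an inverse spectral problem more rigid; see Eskin and Ralston [6].

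A reflection preserves a constant field $B$ exactly when the normal to its mirror lies in $\ker B$. If $\dim\ker B\ge2$, one can therefore place the drums of [8] in the kernel and take their product with a fixed domain. For a nonzero field in $\mathbf R^3$, and for a generic field in any odd dimension, the kernel is a line. All admissible mirrors are then parallel, and those constructions do not apply. We know of no earlier connected example in this case.

Our result has two limitations. It does not cover nondegenerate fields in even dimensions, so the planar magnetic problem remains open. Also, the baffles have zero thickness, so our domains are not Lipschitz domains.

## 2. Transplantation

Let $D\subset\mathbf R^{n-1}$ be a bounded convex open set, and let $\rho$ be an orthogonal map with $\rho D=D$. Call a bounded measurable pair $A:D\to\mathbf R^{n-1}$, $V:D\to\mathbf R$ *admissible* if
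$$A(\rho x)=\rho A(x),\qquad V(\rho x)=V(x).$$
For a scalar or vector-valued function $v(x,t)$ on an open subset of $D\times\mathbf R$, set
$$q[v]=\int \Bigl(|(\nabla_x-iA)v|^2+|\partial_tv|^2+V|v|^2\Bigr)\,dx\,dt, \tag{1}$$
summing over the components of $v$.

Our tile is $X=D\times(0,1)$. A *window* is a nonempty convex open set whose closure lies in $D$. Given windows $P,Q$ and linear subspaces $E,F\subset\mathbf C^2$, we define two spaces.

- $\mathcal D(P,E;Q,F)$ consists of the Lipschitz maps $\overline X\to\mathbf C^2$ that take values in $E$ on $P\times\{1\}$, take values in $F$ on $Q\times\{0\}$, and vanish on the rest of $\partial X$.
- $\mathcal N(P,E;Q,F)$ consists of the maps in $H^1(X;\mathbf C^2)$ whose traces lie in $E$ almost everywhere on $P\times\{1\}$ and in $F$ almost everywhere on $Q\times\{0\}$.

The next statement adapts the transplantation between two copies of a tile that Levitin, Parnovski and Polterovich [11, Theorem 3.1] used for mixed boundary conditions; see also [9]. We compose it with the rotatory reflection $(x,t)\mapsto(\rho x,1-t)$ of the tile.

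**Proposition.** *Let $M$ be a unitary matrix with $ME=F$ and $MF=E$, and put*
$$(S_Mv)(x,t)=M\,v(\rho x,1-t).$$
*Then $S_M$ is unitary on $L^2(X;\mathbf C^2)$ and preserves $q$ for every admissible pair. It maps*
$$\mathcal D(P,E;Q,F)\quad\text{onto}\quad\mathcal D(\rho^{-1}Q,E;\rho^{-1}P,F),$$
*and the same holds with $\mathcal N$ in place of $\mathcal D$.*

*Proof.* The change of variables is an isometry of $X$, so $S_M$ is unitary. For a scalar function $f$, let $\tilde f(x,t)=f(\rho x,1-t)$. Admissibility gives
$$(\nabla_x-iA)\tilde f\,(x,t)=\rho^{-1}\bigl[(\nabla_x-iA)f\bigr](\rho x,1-t).$$
Since $V$ is $\rho$-invariant, it follows that $q[\tilde f]=q[f]$. Multiplication by a constant unitary matrix also preserves $q$.

On the top face, $S_Mv$ has boundary values $Mv(\rho x,0)$. These lie in $MF=E$ for $x\in\rho^{-1}Q$. On the bottom face it has boundary values $Mv(\rho x,1)$, which lie in $ME=F$ for $x\in\rho^{-1}P$. In the case of $\mathcal D$, all its other boundary values vanish.

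This proves that $S_M$ maps into the stated space. The same argument for $M^{-1}$ and $\rho^{-1}$ shows that it is onto. ∎

## 3. Boxes with baffles

For windows $P,Q$, put $U_1=U_3=P$ and $U_2=Q$, and define
$$\Omega(P,Q)=\bigl(D\times(0,4)\bigr)\setminus\bigcup_{j=1}^3\,(D\setminus U_j)\times\{j\}.$$
This open set is covered by the four cells $D\times(j-1,j)$ and the three tubes $U_j\times(j-\frac12,j+\frac12)$. These seven open sets are convex, and the nerve of the cover is a path. Hence $\Omega(P,Q)$ is contractible.

Write $\Omega=\Omega(P,Q)$. Since $A$ and $V$ are bounded, the form (1) is closed and bounded below on both $H^1_0(\Omega)$ and $H^1(\Omega)$. Rellich's theorem, applied to each cell, shows that $H^1(\Omega)$ embeds compactly in $L^2(\Omega)$. Both associated operators therefore have discrete spectrum.

Let $\mathcal L(\Omega)$ be the space of Lipschitz functions on $\overline D\times[0,4]$ that vanish outside $\Omega$. Then
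$$C_c^\infty(\Omega)\subset\mathcal L(\Omega)\subset H^1_0(\Omega).$$
For the second inclusion it suffices to take $u$ real. The Lipschitz functions $\operatorname{sgn}(u)(|u|-\varepsilon)_+$ then have compact support in $\Omega$ and converge to $u$ in $H^1$ as $\varepsilon\to0$. Thus $\mathcal L(\Omega)$ is a core for the Dirichlet form.

We fold a function $u$ on $\Omega$ into four functions on $X$:
$$u_1=u(x,t),\quad u_2=u(x,2-t),\quad u_3=u(x,2+t),\quad u_4=u(x,4-t).$$
Its even and odd parts about the middle baffle are represented by
$$e=\frac1{\sqrt2}\,(u_1+u_4,\;u_2+u_3),\qquad o=\frac1{\sqrt2}\,(u_1-u_4,\;u_2-u_3).$$
The map $\Phi u=(e,o)$ is unitary from $L^2(\Omega)$ onto $L^2(X;\mathbf C^2)\oplus L^2(X;\mathbf C^2)$. The coefficients in (1) are independent of height, and the vector potential has no vertical component. Consequently
$$q[u]=q[e]+q[o]\qquad\text{for }u\in H^1(\Omega). \tag{2}$$

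Let $\ell_0$, $\ell_1$, $\ell_2$ be the complex lines spanned by $(1,1)$, $(1,0)$, $(0,1)$, respectively.

**Lemma.** *We have*
$$\Phi\,\mathcal L(\Omega(P,Q))=\mathcal D(P,\ell_0;Q,\ell_2)\oplus\mathcal D(P,\ell_0;Q,\{0\}), \tag{3}$$
$$\Phi\,H^1(\Omega(P,Q))=\mathcal N(P,\ell_0;Q,\mathbf C^2)\oplus\mathcal N(P,\ell_0;Q,\ell_1). \tag{4}$$
*The second summand in (3) and the first summand in (4) do not depend on $Q$.*

*Proof.* A continuous function on the convex set $\overline D\times[0,4]$ is Lipschitz if it is Lipschitz on each closed cell. So $u\in\mathcal L(\Omega)$ exactly when the $u_j$ are Lipschitz, vanish on $\partial X$ outside $P\times\{1\}$ and $Q\times\{0\}$, and satisfy the conditions in the left column below. Each is equivalent to the condition beside it.
$$
\begin{array}{llll}
\text{(a)} & u_1=u_2,\ \ u_3=u_4 & \iff\ e\in\ell_0,\ \ o\in\ell_0 & \text{on }P\times\{1\},\\[2pt]
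\text{(b)} & u_2=u_3 & \iff\ o\in\ell_1 & \text{on }Q\times\{0\},\\[2pt]
\text{(c)} & u_1=u_4=0 & \iff\ e\in\ell_2,\ \ o\in\ell_2 & \text{on }Q\times\{0\}.
\end{array}
$$
Since $\ell_1\cap\ell_2=\{0\}$, this proves (3).

A function that is $H^1$ on both halves of a tube is $H^1$ on the whole tube exactly when its two traces on the window agree. The cells and tubes form a finite open cover of $\Omega$. Therefore $u\in H^1(\Omega)$ exactly when every $u_j\in H^1(X)$ and the traces satisfy (a) and (b). This proves (4).

For the last assertion, observe that the elements of $\mathcal D(P,\ell_0;Q,\{0\})$ vanish on the whole bottom face, while $\mathcal N(P,\ell_0;Q,\mathbf C^2)$ imposes no condition on that face. ∎

## 4. Construction of the isospectral domains

For either boundary condition, one summand in the Lemma does not involve the middle window. We leave that summand fixed and apply the Proposition to the other. Both outer windows will stay in place, provided that the middle window is their image under $\rho$. This combination of a dihedral and a cyclic symmetry is related to Müller's construction of Kronecker conjugate polynomials [12].

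Fix a window $W$ and set
$$\Omega_+=\Omega(W,\rho W),\qquad \Omega_-=\Omega(W,\rho^{-1}W).$$
The matrices
$$M=\frac1{\sqrt2}\begin{pmatrix}-1&1\\1&1\end{pmatrix},\qquad N=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}$$
are orthogonal involutions. The first exchanges $\ell_0$ and $\ell_2$, and the second exchanges $\ell_0$ and $\ell_1$. By the Proposition,
$$S_M\,\mathcal D(W,\ell_0;\rho W,\ell_2)=\mathcal D(W,\ell_0;\rho^{-1}W,\ell_2),$$
$$S_N\,\mathcal N(W,\ell_0;\rho W,\ell_1)=\mathcal N(W,\ell_0;\rho^{-1}W,\ell_1).$$
Define unitary operators from $L^2(\Omega_+)$ to $L^2(\Omega_-)$ by
$$T_D=\Phi^{-1}(S_M\oplus I)\Phi,\qquad T_N=\Phi^{-1}(I\oplus S_N)\Phi .$$

By the Lemma, $T_D$ maps $\mathcal L(\Omega_+)$ onto $\mathcal L(\Omega_-)$, and $T_N$ maps $H^1(\Omega_+)$ onto $H^1(\Omega_-)$. By (2) and the Proposition, both preserve $q$. Taking closures in the form norm shows that $T_D$ maps $H^1_0(\Omega_+)$ onto $H^1_0(\Omega_-)$, again preserving $q$.

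A unitary operator that identifies two closed forms intertwines the associated self-adjoint operators. Thus, **for every admissible pair $(A,V)$, the Dirichlet operators on $\Omega_\pm$ are unitarily equivalent, and so are the Neumann operators.** Neither $T_D$ nor $T_N$ depends on $(A,V)$.

We now choose the data. Let $n\ge3$, and let $B$ be a constant field with nonzero kernel. By the normal form for skew-symmetric matrices, there are orthonormal coordinates $(x_1,x_2,y,z)$, with $y\in\mathbf R^{n-3}$, in which
$$B=\beta\,dx_1\wedge dx_2+B'$$
and $B'$ involves only $y$. Put
$$D=(-3,3)^2\times(-5,5)^{n-3},\qquad \rho(x_1,x_2,y)=(-x_2,x_1,y),$$
$$W=W_0\times(-1,1)^{n-3},\qquad W_0=(1,2)\times(0,1).$$
For $n=3$ these choices give the domains of Table 1.

Let $A'(y)$ be a linear potential for $B'$. Then
$$A=b\left(-\tfrac\beta2x_2,\ \tfrac\beta2x_1,\ A'(y)\right)$$
is a potential for $bB$, and it is admissible for every $b$, together with any bounded $\rho$-invariant $V$. This proves the spectral assertions of the Theorem and of items 1 and 2 in §1. For $n=3$ and $\beta=1$, the Dirichlet Pauli operator is $(H_b-b)\oplus(H_b+b)$, which gives item 3.

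It remains to show that the domains are not congruent. Suppose that an isometry $g$ carries $\Omega_+$ onto $\Omega_-$. It preserves their common closure, a box whose edges have length $6$ in the $x$ directions, $10$ in the $y$ directions and $4$ in the $z$ direction. Hence $g$ acts on $(x_1,x_2)$ by a symmetry $g_0$ of the square, and it sends $z$ to $z$ or to $4-z$.

Comparing the windows at heights $1$ and $3$ gives $g_0W_0=W_0$. The center $(\frac32,\frac12)$ of $W_0$ lies on no axis of symmetry of the square, so $g_0$ is the identity. Comparing the windows at height $2$ now gives
$$(-1,0)\times(1,2)=(0,1)\times(-2,-1),$$
which is false. This completes the proof of the Theorem and of items 1–3. ∎
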